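\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\PMCG}{\operatorname{PMCG}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\irank}{\operatorname{irank}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Involution Rank of $\MCG(\Sigma_{g,p})$]{The Involution Rank of $\MCG(\Sigma_{g,p})$ in Genus Three and in Genus at Least Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

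\begin{document}

\begin{abstract}
Let $\Sigma_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures. We show that, for every $p\ge0$,
\[
\irank\MCG(\Sigma_{3,p})=4
\qquad\text{and}\qquad
\irank\MCG(\Sigma_{g,p})=3\quad(g\ge6).
\]
In genus three, any three involutions generate a subgroup of infinite index. In genus four and five, four involutions suffice for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{involution rank} $\irank(G)$ of a group $G$ is the least number of elements of order two that generate $G$. Write $\Sigma_{g,p}$ for a closed connected oriented surface of genus $g$ with a set $P$ of $p$ marked points, also called punctures. Write $\MCG(\Sigma_{g,p})$ for the group of isotopy classes of orientation-preserving homeomorphisms that preserve $P$. For $p=0$, finding the involution rank is a problem of Farb \cite[Problem~5.8]{Farb}, which is now solved. Korkmaz \cite{Korkmaz} gave the upper bounds four for $g\ge3$ and three for $g\ge8$. The bound three was extended to $g\ge6$ by Y{\i}ld{\i}z \cite{Yildiz}, and to $g=4,5$ in work of Guo reported in \cite{GuoSun}. Guo and Sun \cite{GuoSun} proved that the rank is four in genus three.

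Less is known when there are punctures. By Kassabov \cite{Kassabov} and Monden \cite{Monden}, four involutions suffice for $g\ge7$ and five for $g\ge5$, for all $p$. Altun\"oz, Pamuk and Y{\i}ld{\i}z \cite{APY} obtained four involutions for $3\le g\le6$ and even $p\ge4$, and three for $g\ge14$ and even $p\ge8$. Their survey \cite{Survey} extends the last result to $g=13$. We know of no earlier generating set of three involutions for any odd $p$, nor of four involutions in genus three when $p$ is odd or $p=2$. In this paper we strengthen the genus-three obstruction and remove every condition on $p$ from the upper bounds.

\begin{theorem}\label{thm:main}
Let $p\ge0$ be arbitrary.
\begin{enumerate}
\item[(a)] Any three involutions in $\MCG(\Sigma_{3,p})$ generate a subgroup of infinite index.
\item[(b)] If $g\ge3$, then $\MCG(\Sigma_{g,p})$ is generated by four involutions.
\item[(c)] If $g\ge6$, then $\MCG(\Sigma_{g,p})$ is generated by three involutions.
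\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:credit}
For $p=0$, parts (a) and (b) contain the theorem of Guo and Sun. Their argument takes place in the finite quotient $\Sp(6,\F_2)$, so it shows only that three involutions generate a proper subgroup. The linear algebra behind (a) is known: Burness, Gerhardt and Guralnick showed that three involutions never generate a Zariski dense subgroup of $\Sp(6,\C)$ \cite[Theorem~4 and Table~2]{BGG}. We give a short direct proof of (a). The main new content is in (b) and (c).
\end{remark}

\begin{corollary}\label{cor:rank}
For every $p\ge0$,
\[
\irank\MCG(\Sigma_{g,p})=
\begin{cases}
4,&g=3,\\
3,&g\ge6.
\end{cases}
\]
For $g=4,5$ the involution rank is $3$ or $4$.
\end{corollary}

We do not decide between the two values when $g\in\{4,5\}$ and $p\ge1$.

Part (a) is proved by counting fixed vectors, as in \cite{GuoSun}, but in a $14$-dimensional rational representation of $\Sp(6,\Z)$. For (b) and (c) we use the method developed in \cite{BrendleFarb,Kassabov,Korkmaz,Yildiz,APY}. One starts with two symmetries of the surface, adds conjugates of them by products of Dehn twists, and extracts quotients of two twists from the resulting group. The product of twists used for (b) follows Korkmaz's construction for closed surfaces.

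Two further devices remove the restrictions on $p$. First, we alter one symmetry inside an annulus. For $p\ge4$ this yields a transposition of two punctures, whatever the parity of $p$. Second, we isolate a quotient of two twists by a single commutator, which needs little room on the surface. Section~2 collects the tools, and Section~3 gives the obstruction. Section~4 describes the symmetries, and Section~5 constructs the generators and completes the proofs.

\section{Topological and group-theoretic input}

Throughout, $g\ge3$. In Sections~2 and~4 we also assume $p\ge1$. Curves are simple and closed. Unless stated otherwise, they avoid $P$ and are taken up to isotopy. We write $T_x$ for the right Dehn twist about $x$, and we compose maps from right to left. Thus $fT_xf^{-1}=T_{f(x)}$, and twists about disjoint curves commute. If $x$ and $y$ meet once, then
\begin{equation}\label{eq:braid}
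T_xT_yT_x=T_yT_xT_y,\qquad T_xT_y(x)=y,\qquad T_x^{-1}(y)=T_y(x).
\end{equation}
The kernel of $\MCG(\Sigma_{g,p})\to\Sym(P)$ is denoted by $\PMCG$.

A \emph{spanning arc} is an embedded arc $L\supset P$ with endpoints in $P$; for $p=1$ it is a point. Its \emph{gaps} are the $p-1$ components of $L\setminus P$. Let $S_L$ be the complement of an open disk neighborhood of $L$, a surface of genus $g$ with one boundary component. A \emph{Humphries system} in $S_L$ consists of a chain of curves
\[
a,\ b_0,\ c_0,\ b_1,\ c_1,\ \ldots,\ c_{g-2},\ b_{g-1},
\]
and one more curve $a'$. The curve $a'$ meets $b_1$ once, misses the rest of the chain, and bounds a pair of pants in $S_L$ together with $a$ and $c_0$.

We quote three standard facts. See \cite{Humphries,Gervais} and \cite[Section~4.4]{FarbMargalit} for the first two, and \cite[Section~5.1]{FarbMargalit} for the third.

\begin{lemma}[Humphries, Gervais, Harer]\label{lem:standard}
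Let $L$ be a spanning arc.
\begin{enumerate}
\item[(i)] The twists about a Humphries system generate the mapping class group of $S_L$, with the boundary fixed pointwise.
\item[(ii)] The group $\PMCG$ is generated by these twists together with the twists about $p-1$ nonseparating curves, each crossing $L$ exactly once.
\item[(iii)] The group $\PMCG$ is perfect.
\end{enumerate}
\end{lemma}

The curves in (ii) are the usual parallel copies of $a$, pushed across $1,2,\ldots,p-1$ marked points. We need a version in which they can be chosen freely.

\begin{lemma}\label{lem:arc}
Let $G\le\MCG(\Sigma_{g,p})$ contain the twists about a Humphries system in $S_L$. Suppose that, for each gap of $L$, it also contains the twist about some nonseparating curve that crosses $L$ exactly once, in that gap. Then $G\supseteq\PMCG$.
\end{lemma}

\begin{proof}
Two nonseparating curves that cross $L$ exactly once, in the same gap, meet $S_L$ in nonseparating arcs. After an isotopy these arcs have the same endpoints. By the classification of surfaces, a homeomorphism of $S_L$ fixing the boundary takes one arc to the other. Its class lies in $G$ by Lemma~\ref{lem:standard}(i). Hence $G$ contains the twist about every nonseparating curve that crosses $L$ exactly once, and Lemma~\ref{lem:standard}(ii) applies.
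\end{proof}

We next pass from quotients of twists to twists. Fix a subgroup $\Gamma\le\MCG(\Sigma_{g,p})$. Call two curves $x,y$ \emph{$\Gamma$-linked} if they are disjoint and $T_xT_y^{-1}\in\Gamma$. A \emph{$\Gamma$-class} is a class of the equivalence relation generated by this relation. The group $\Gamma$ permutes the $\Gamma$-classes. In particular, an element of $\Gamma$ that takes one curve of a $\Gamma$-class $\cC$ into $\cC$ preserves $\cC$.

\begin{lemma}\label{lem:class}
Let $\cC$ be a $\Gamma$-class and put $G=\langle T_x:x\in\cC\rangle$. Then $T_xT_y^{-1}\in\Gamma$ for all $x,y\in\cC$, and $[G,G]\le\Gamma$.
\end{lemma}

\begin{proof}
Let $K\le\Gamma\cap G$ be generated by the elements $T_xT_y^{-1}$ with $x,y\in\cC$ linked. Twists about linked curves commute, so multiplying along a sequence of links shows that $T_xT_y^{-1}$ and $T_x^{-1}T_y$ lie in $K$ for all $x,y\in\cC$.

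Let $k=T_xT_y^{-1}$ be one of the generators of $K$, and let $e\in\cC$. Since $k$ commutes with $T_x$, conjugating $k$ by $T_e^{\pm1}$ is the same as conjugating it by $T_e^{\pm1}T_x^{\mp1}\in K$. Thus $K$ is normal in $G$. All the generators of $G$ have the same image in $G/K$, so $G/K$ is cyclic and $[G,G]\le K$.
\end{proof}

The following identity supplies the first linked pair in the proof of (c).

\begin{lemma}\label{lem:commutator}
Let $c,c'$ be disjoint curves, each meeting a curve $b$ once. Suppose that $x=T_cT_bx'$ and $y=T_{c'}T_by'$, where $x'$ and $y'$ commute with each other and with $T_c,T_b,T_{c'}$. Then $T_cT_{c'}^{-1}\in\langle x,y\rangle$.
\end{lemma}

\begin{proof}
Put $u=T_cT_b$ and $v=T_{c'}T_b$. By \eqref{eq:braid},
\[
uvu=T_cT_{c'}\,T_b\,T_{c'}T_c\,T_b.
\]
The right-hand side is symmetric in $c$ and $c'$, so $uvu=vuv$. Equivalently, $(uv)u(uv)^{-1}=v$. The factors $x'$ and $y'$ cancel from any commutator of words in $x$ and $y$. Therefore
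\[
x(xy)x^{-1}(xy)^{-1}=u(uv)u^{-1}(uv)^{-1}=uv^{-1}=T_cT_{c'}^{-1}.\qedhere
\]
\end{proof}

The last tool changes an involution inside an annulus.

\begin{lemma}\label{lem:modify}
Let $\tau$ be an orientation-preserving homeomorphism of order two that preserves $P$. Let $N$ be a $\tau$-invariant annulus with $n\ge1$ marked points in its interior and none on its boundary. Assume that $\tau$ interchanges the two boundary circles. Let $b$ be a $\tau$-invariant curve that meets $N$ in a single arc joining these circles. Let $b'$ be obtained by sliding this arc, inside $N$, across exactly one marked point $z$.

Then there is an orientation-preserving homeomorphism $\tau'$ of order two that preserves $P$, equals $\tau$ outside $N$, and satisfies $\tau'(b)=b'$ and $\tau'(z)=z$. If $n=3$, it interchanges the other two marked points of $N$.
\end{lemma}

\begin{proof}
Arrange that the arcs $b\cap N$ and $b'\cap N$ meet only at their common endpoints. They cut $N$ into two disks, one containing $z$ and the other containing the remaining marked points of $N$. We can therefore choose coordinates $(\xi,\eta)\in\R/\Z\times[-1,1]$ on $N$ with the following properties:
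\begin{itemize}
\item $\tau(\xi,\eta)=(-\xi,-\eta)$ on $\partial N$;
\item the two arcs are $\xi=0$ and $\xi=(1-\eta^2)/2$;
\item $z=(1/4,0)$, and the other marked points lie on the segment $1/2<\xi<1$, $\eta=0$, symmetrically about $\xi=3/4$.
\end{itemize}
Define $\tau'(\xi,\eta)=\bigl((1-\eta^2)/2-\xi,\,-\eta\bigr)$ on $N$, and $\tau'=\tau$ elsewhere. All the assertions follow from this formula.
\end{proof}

\section{The infinite-index obstruction}

Let $H=H_1(\Sigma_{3,0};\Q)$, and let $\omega\in\Lambda^2H$ be the element dual to the intersection form. The map $v\mapsto\omega\wedge v$ embeds $H$ equivariantly in $\Lambda^3H$. Hence
\[
U=\Lambda^3H/(\omega\wedge H)
\]
is a representation of $\Sp(6,\Z)$ of dimension $20-6=14$. The matrix $-I$ acts on $U$ as $-1$.

\begin{lemma}\label{lem:codim}
If $S\in\Sp(6,\Z)$ and $S^2=I$, then one of $S$ and $-S$ fixes pointwise a subspace of $U$ of codimension at most $4$.
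\end{lemma}

\begin{proof}
This is clear for $S=\pm I$. Otherwise the two eigenspaces of $S$ in $H$ are nonzero and orthogonal, so they are symplectic, of dimensions $2$ and $4$. After changing the sign of $S$ if necessary, the eigenvalue $-1$ has multiplicity $4$. The trace of $S$ on $H$ is then $-2$. Its trace on $\Lambda^3H$ is the coefficient of $t^3$ in $(1+t)^2(1-t)^4$, which is $4$. Thus the trace on $U$ is $6$, and the fixed space has dimension $(14+6)/2=10$.
\end{proof}

\begin{lemma}\label{lem:infinite}
If $S_1,S_2,S_3\in\Sp(6,\Z)$ satisfy $S_i^2=I$, then $\langle S_1,S_2,S_3\rangle$ has infinite index in $\Sp(6,\Z)$.
\end{lemma}

\begin{proof}
Choose signs as in Lemma~\ref{lem:codim}, and let $\Delta$ be generated by the three resulting matrices $\pm S_i$. Since $3\cdot4<14$, the group $\Delta$ fixes a nonzero vector $u\in U$.

Suppose that $\Delta$ has finite index. Then every transvection $T\in\Sp(6,\Z)$ has a positive power that fixes $u$. As $T$ is unipotent on $U$ and the characteristic is zero, $T$ itself fixes $u$. Transvections generate $\Sp(6,\Z)$ \cite[Chapter~6]{FarbMargalit}, so $-I$ fixes $u$, which is impossible.

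Hence $\Delta$ has infinite index. So does $\langle\Delta,-I\rangle$, which contains $\Delta$ with index at most two and contains each $S_i$.
\end{proof}

\section{The symmetric model}

Let $\Omega$ be the closed unit disk in $\C$ with $g$ small congruent open round holes removed, centered at the points $\frac12e^{2\pi ij/g}$. Our closed surface is the double of $\Omega$. For $j\in\Z/g$, let $b_j$ be the boundary of hole $j$, and let $c_j$ be the double of the shortest segment from hole $j$ to hole $j+1$. We abbreviate $B_j=T_{b_j}$ and $C_j=T_{c_j}$.

The double of the ring $3/4\le|\zeta|\le1$ is an annulus $A$ that misses these curves. Give it the coordinates $(\theta,s)\in\R/\Z\times[-1,1]$, where $\theta=\arg\zeta/2\pi$ and $s=\pm4(1-|\zeta|)$, with the sign recording the sheet. The marked points will lie on the \emph{core} $s=0$. Fix an even continuous function $\lambda:[-1,1]\to[0,1]$ that vanishes on $[-1/2,1/2]$ and has $\lambda(\pm1)=1$. Put
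\[
\varepsilon=\begin{cases}1/p,&p\ge4,\\0,&1\le p\le3.\end{cases}
\]

Let $\rho$ be complex conjugation followed by the exchange of the two sheets. It preserves orientation, and $\rho(\theta,s)=(-\theta,-s)$ on $A$. Let $R$ be the rotation by $2\pi/g$ outside $A$, extended over $A$ by
\[
R(\theta,s)=\bigl(\theta+\varepsilon+\lambda(s)(1/g-\varepsilon),\ s\bigr).
\]
Then $\rho R\rho=R^{-1}$, so $\rho$ and $R\rho$ are homeomorphisms of order two.

For $j\in\Z$ and $t\in\R$, define a curve $a(j,t)$ in the closed surface as follows. Outside $A$ it is the double of the radial segment from hole $j$ to the circle $|\zeta|=3/4$. Inside $A$ it is the arc
\[
\theta=t+\lambda(s)(j/g-t).
\]
This curve crosses the core once, at $\theta=t$, and $a(j+g,t+1)=a(j,t)$. For $j,k\in\Z$ we write
\[
a_{j,k}=a(j,k\varepsilon).
\]
When $p\le3$, the index $k$ has no effect. The two symmetries act by
\begin{equation}\label{eq:action}
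\begin{array}{rlll}
\rho:&b_j\mapsto b_{-j},&c_j\mapsto c_{-1-j},&a_{j,k}\mapsto a_{-j,-k},\\[2pt]
R\rho:&b_j\mapsto b_{1-j},&c_j\mapsto c_{-j},&a_{j,k}\mapsto a_{1-j,1-k}.
\end{array}
\end{equation}

We use two rules for intersections.
\begin{enumerate}
\item[(I1)] The curve $c_j$ meets $b_j$ and $b_{j+1}$ once each, and $a(j,t)$ meets $b_j$ once. There are no other intersections among our curves, except possibly between two curves of type $a$.
\item[(I2)] Suppose that $j_1\le\cdots\le j_n\le j_1+g$ and $t_1\le\cdots\le t_n\le t_1+1$. Then an arbitrarily small displacement makes the curves $a(j_i,t_i)$ pairwise disjoint, and they cross $A$ in this cyclic order.
\end{enumerate}
Rule (I2) holds because, at each level $s$, the values of $\theta$ on these curves are weakly increasing and lie in an interval of length one.

We now place the marked points, choose a spanning arc $L$ and an annulus $N$, and define homeomorphisms $s_1,s_2,s_1'$ of order two.

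\medskip\noindent\emph{The case $p\ge4$.}
Let $P$ consist of the points of the core with $\theta=(k+\frac12)/p$, $k\in\Z$. This set is invariant under $\rho$ and $R$. Let $L$ be the arc $\frac1{2p}\le\theta\le1-\frac1{2p}$ of the core.

Displace $a_{0,-1}$ and $a_{0,1}$ symmetrically, and let $N$ be the $\rho$-invariant annulus between them that contains $a_{0,0}$. It contains two marked points, which $\rho$ interchanges. Put
\begin{equation}\label{eq:bprime}
b'=T_{a_{0,1}}T_{a_{0,0}}^{-1}(b_0).
\end{equation}
The map in \eqref{eq:bprime} pushes the marked point between $a_{0,0}$ and $a_{0,1}$ once around $N$. Hence $b'$ is obtained from $b_0$ by sliding across that point inside $N$. Lemma~\ref{lem:modify} gives $\rho'$, equal to $\rho$ outside $N$, with $\rho'(b_0)=b'$. It fixes both marked points of $N$. Set
\[
s_1=\rho,\qquad s_2=R\rho,\qquad s_1'=\rho'.
\]

\medskip\noindent\emph{The case $1\le p\le3$.}
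Put $m=\lceil g/2\rceil$. Let $\tau=\rho$ if $g$ is even and $\tau=R\rho$ if $g$ is odd, and let $\sigma$ be the other of the two maps. Then $\tau$ preserves $b_m$ and $a(m,\frac12)$, and it interchanges the two sides of $a(m,\frac12)$. Let $N$ be a thin $\tau$-invariant annulus around $a(m,\frac12)$.

Let $L\subset N$ be a short arc of the core centered at $\theta=\frac12$, reduced to a point if $p=1$. Let $P$ consist of $p$ equally spaced points of $L$, including its endpoints. Since $\varepsilon=0$, both $\sigma$ and $\tau$ preserve $P$ and reverse $L$.

Obtain $b'$ by sliding $b_m$ across an endpoint $z$ of $L$, along a path in $N$ that meets $L$ only at $z$. If $p\ge2$, then $b'$ crosses $L$ exactly once, in the gap next to $z$. Lemma~\ref{lem:modify} gives $\tau'$ with $\tau'(b_m)=b'$. Let $(s_1,s_2)$ be the pair $(\rho,R\rho)$ with $\tau$ replaced by $\tau'$, and set $s_1'=s_1$.

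By (I1) and (I2), in this case
\begin{equation}\label{eq:misses}
\text{$N$ misses every $c_j$, every $b_j\ne b_m$, and every $a_{j,k}$ with $|j|\le\lfloor g/2\rfloor$.}
\end{equation}

\medskip
In both cases, on curves that miss $N$, the maps $s_1$ and $s_1'$ act as $\rho$ does and $s_2$ acts as $R\rho$ does. When $p\ge4$, this holds for $s_1$ and $s_2$ on all curves. Put
\[
\beta=s_1's_1.
\]
Then $\beta$ is supported in $N$, and it is the identity when $p\le3$.

\begin{lemma}\label{lem:sym}
The maps $s_1,s_2,s_1'$ induce a generating set of $\Sym(P)$.
\end{lemma}

\begin{proof}
If $p\ge4$, then $s_2s_1=R$ induces a $p$-cycle, and $\beta$ induces a transposition of two points that are consecutive in this cycle. If $p\le3$, then $\sigma$ reverses the order of $P$, which suffices for $p\le2$. For $p=3$, the map $\tau'$ fixes an endpoint of $L$ and interchanges the other two points, so $\sigma$ and $\tau'$ induce distinct transpositions.
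\end{proof}

\begin{lemma}\label{lem:twists}
Let $G\le\MCG(\Sigma_{g,p})$ be normalized by $s_1,s_2,s_1'$. If $G$ contains the twists about $c_0$, $b_1$ and $a_{0,1}$, then $G\supseteq\PMCG$.
\end{lemma}

\begin{proof}
The set of $j$ with $C_j\in G$ is invariant under $j\mapsto-1-j$ and $j\mapsto-j$, so it is all of $\Z/g$. Likewise, the set of $j$ with $B_j\in G$ is invariant under $j\mapsto-j$ and $j\mapsto1-j$. Replacing $\tau$ by $\tau'$ does no harm here, because it affects only $b_m$, which $\tau$ preserves. Thus $G$ contains every $B_j$ and every $C_j$. It also contains the twist about $s_2(a_{0,1})=a_{1,0}$.

We claim that $T_{a_{0,0}}\in G$. If $p\le3$, then $a_{0,0}=a_{0,1}$. If $p\ge4$, then $G$ contains the twist about $b'=s_1'(b_0)$, and \eqref{eq:braid} and \eqref{eq:bprime} give
\[
B_0^{-1}T_{a_{0,1}}^{-1}(b')=B_0^{-1}T_{a_{0,0}}^{-1}(b_0)=a_{0,0}.
\]
This proves the claim.

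The curves $a_{0,0}$ and $a_{1,0}$ both cross the core at $\theta=0$. After a small displacement, they bound with $c_0$ a pair of pants that meets the core only near $\theta=0$, and so misses $L$. Hence
\[
a_{0,0},\ b_0,\ c_0,\ b_1,\ \ldots,\ c_{g-2},\ b_{g-1}\qquad\text{and}\qquad a_{1,0}
\]
form a Humphries system in $S_L$. By Lemma~\ref{lem:standard}(i), $G$ contains the twist about every curve that misses $L$. It remains to treat the gaps, as required by Lemma~\ref{lem:arc}.

Suppose $p\ge4$. Since $R=s_2s_1$ normalizes $G$, the group $G$ contains the twist about every curve that misses $R^k(L)$. One such curve is $a_{0,k}$. For $1\le k\le p-1$, this curve is nonseparating and crosses $L$ exactly once, in the $k$th gap.

Suppose $p\in\{2,3\}$. Then $G$ contains the twists about the nonseparating curves $b'=\tau'(b_m)$ and $\sigma(b')$. Each crosses $L$ exactly once, one in the first gap and the other in the last. There are no other gaps. Finally, for $p=1$ there are no gaps at all.
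\end{proof}

We combine these facts into the criterion used for both generating sets.

\begin{lemma}\label{lem:criterion}
Let $w$ be a product of Dehn twists, and let $\Gamma\le\MCG(\Sigma_{g,p})$ contain $s_1$, $s_2$ and $ws_1'w^{-1}$. Suppose that $\Gamma$ preserves a $\Gamma$-class $\cC$ that contains $c_0$, $b_1$, $a_{0,1}$ and the curves of the twists in $w$. Then $\Gamma=\MCG(\Sigma_{g,p})$.
\end{lemma}

\begin{proof}
The group $G=\langle T_x:x\in\cC\rangle$ is normalized by $\Gamma$ and contains $w$. It is therefore normalized by $s_1'$ as well, and $G\supseteq\PMCG$ by Lemma~\ref{lem:twists}. Lemmas~\ref{lem:class} and~\ref{lem:standard}(iii) give
\[
\Gamma\supseteq[G,G]\supseteq[\PMCG,\PMCG]=\PMCG.
\]
In particular $w\in\Gamma$, so $s_1'\in\Gamma$. By Lemma~\ref{lem:sym}, $\Gamma$ maps onto $\Sym(P)$.
\end{proof}

\section{The generating involutions}

We begin with the construction that works in every genus $g\ge3$.

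\begin{lemma}\label{lem:four}
Let $g\ge3$ and $p\ge1$. Put $\alpha=a_{1,2}$ and $w=T_\alpha B_1C_0$. Then $\MCG(\Sigma_{g,p})$ is generated by
\[
s_1,\qquad s_2,\qquad s_3=ws_1'w^{-1},\qquad s_4=T_\alpha s_2T_\alpha^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup that they generate. Since $4\varepsilon\le1$, rule (I2) applies to the sequence
\[
a_{-1,-2},\quad a_{0,-1},\quad a_{0,1},\quad a_{1,2}.
\]
These curves are therefore disjoint, and all of them can be taken outside $N$; for $p\le3$ the last point follows from \eqref{eq:misses}. The curves $b_1$ and $c_0$ also miss $N$.

Put $\alpha'=s_2(\alpha)=a_{0,-1}$. Then $s_4s_2=T_\alpha T_{\alpha'}^{-1}$, so $\alpha$ and $\alpha'$ lie in one $\Gamma$-class $\cC$. Next consider
\[
F=s_3s_1=w\bar w^{-1}\beta,
\qquad
\bar w=s_1'ws_1'=T_{a_{-1,-2}}B_{-1}C_{-1}.
\]
By (I1) and the preceding paragraph, $\bar w$ and $\beta$ fix each of $\alpha',\alpha,b_1,c_0$, and $w$ fixes $\alpha'$. Using \eqref{eq:braid}, we obtain
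\[
F(\alpha')=\alpha',\qquad
F(\alpha)=T_\alpha B_1(\alpha)=b_1,\qquad
F(b_1)=T_\alpha(c_0)=c_0.
\]
Thus $F$ preserves $\cC$, and $b_1,c_0\in\cC$.

The map $s_2$ fixes $c_0$, so it preserves $\cC$, and $b_0=s_2(b_1)\in\cC$. The map $s_1$ fixes $b_0$, so it preserves $\cC$, and $a_{0,1}=s_1(\alpha')\in\cC$. Finally, $s_4s_2$ fixes $\alpha'$. Hence $\Gamma=\langle s_1,s_2,F,s_4s_2\rangle$ preserves $\cC$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

For $g\ge6$ there is enough room to obtain a linked pair without the fourth generator.

\begin{lemma}\label{lem:three}
Let $g\ge6$ and $p\ge1$. Put $\alpha=a_{2,1}$ and $w=C_0B_1T_\alpha$. Then $\MCG(\Sigma_{g,p})$ is generated by
\[
s_1,\qquad s_2,\qquad s_3=ws_1'w^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup that they generate. The curves $c_0,b_1,\alpha$ miss $N$. For $p\ge4$, this follows from (I1) and from (I2) applied to $a_{0,-1},a_{0,1},a_{2,1}$. For $p\le3$, we have $3\le m\le g-3$, so \eqref{eq:misses} shows that $N$ misses every $b_j$ with $|j|\le2$ and every $a_{j,k}$ with $|j|\le3$. In particular, in both cases the formulas \eqref{eq:action} hold for $s_1$ and $s_2$ on all curves to which we apply them below.

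The group $\Gamma$ contains
\[
F=s_3s_1=C_0B_1T_{a_{2,1}}\bigl(C_{-1}B_{-1}T_{a_{-2,-1}}\bigr)^{-1}\beta.
\]
Put $y=s_2Fs_2$ and $x=s_1ys_1$. Then $y=C_0B_0\,y'$ and $x=C_{-1}B_0\,x'$, where
\begin{align*}
y'&=T_{a_{-1,0}}\bigl(C_1B_2T_{a_{3,2}}\bigr)^{-1}\beta_+,
&\beta_+&=s_2\beta s_2,\\
x'&=T_{a_{1,0}}\bigl(C_{-2}B_{-2}T_{a_{-3,-2}}\bigr)^{-1}\beta_-,
&\beta_-&=s_1\beta_+s_1.
\end{align*}
If $p\le3$, then $\beta_\pm=1$. If $p\ge4$, then $\beta_+$ is supported in the annulus between $a_{1,0}$ and $a_{1,2}$, and $\beta_-$ in the annulus between $a_{-1,-2}$ and $a_{-1,0}$. These annuli miss all the $c_j$. Among the $b_j$, they meet only $b_1$ and $b_{-1}$, respectively.

We check the hypotheses of Lemma~\ref{lem:commutator}. Since $g\ge6$ and $4\varepsilon\le1$, rule (I2) applies to
\[
a_{-3,-2},\quad a_{-1,-2},\quad a_{-1,0},\quad a_{1,0},\quad a_{1,2},\quad a_{3,2}.
\]
The two annuli lie between consecutive terms of this sequence. Hence the four twists of type $a$ in $x'$ and $y'$, together with $\beta_+$ and $\beta_-$, commute pairwise.

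By (I1), any other failure to commute must involve $B_0$, $B_2$ or $B_{-2}$. None of $\pm1,\pm3$ is congruent to $0$ or $\pm2$ modulo $g$. Thus $b_0,b_2,b_{-2}$ miss the six curves above and both annuli. Among $c_{-2},c_{-1},c_0,c_1$, the curve $b_2$ meets only $c_1$, the curve $b_{-2}$ meets only $c_{-2}$, and $b_0$ meets only $c_{-1}$ and $c_0$. It follows that $x'$ and $y'$ commute with each other and with $C_{-1},B_0,C_0$. Lemma~\ref{lem:commutator} now gives
\[
C_{-1}C_0^{-1}\in\Gamma.
\]

Let $\cC$ be the $\Gamma$-class containing $c_{-1}$ and $c_0$. The map $s_1$ interchanges these two curves and $s_2$ fixes $c_0$, so both maps preserve $\cC$. By \eqref{eq:action}, every $c_j$ lies in $\cC$. The curve $c_2$ misses all the curves in the formula for $F$, and it misses $N$. Thus $F$ fixes $c_2$, and $\Gamma=\langle s_1,s_2,F\rangle$ preserves $\cC$.

By (I1) and \eqref{eq:braid},
\[
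F(c_0)=C_0B_1(c_0)=b_1.
\]
So $b_1\in\cC$, and $b_2=s_2s_1(b_1)\in\cC$. Again by (I1) and \eqref{eq:braid},
\[
F(b_2)=T_\alpha(b_2)=B_2^{-1}(\alpha).
\]
The element $B_2B_1^{-1}$ lies in $\Gamma$ by Lemma~\ref{lem:class}. Since $b_1$ misses $b_2$ and $\alpha$, this element takes $B_2^{-1}(\alpha)$ to $\alpha$. Hence $\alpha\in\cC$. Applying $s_2$, $s_1$ and $s_2$ in turn gives
\[
a_{2,1}\longmapsto a_{-1,0}\longmapsto a_{1,0}\longmapsto a_{0,1},
\]
so $a_{0,1}\in\cC$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Forgetting the marked points and acting on homology gives a surjection $\MCG(\Sigma_{3,p})\to\Sp(6,\Z)$ \cite[Chapter~6]{FarbMargalit}. By Lemma~\ref{lem:infinite}, the images of three involutions generate a subgroup of infinite index. The same is then true of the involutions themselves, which proves (a).

Each generator in Lemmas~\ref{lem:four} and~\ref{lem:three} is conjugate to one of $s_1,s_2,s_1'$. These have square one and act nontrivially on the homology of the closed surface, since each moves the class of $b_1$. Thus all the generators are involutions, and (b) and (c) hold for $p\ge1$. For $p=0$, take their images under the surjection $\MCG(\Sigma_{g,1})\to\MCG(\Sigma_{g,0})$.
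\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
A group generated by at most two involutions is solvable, whereas $\MCG(\Sigma_{g,p})$ maps onto the nonsolvable group $\Sp(2g,\Z)$. The involution rank is therefore at least three. Theorem~\ref{thm:main}(a) raises this bound to four when $g=3$, and parts (b) and (c) give the upper bounds.
\end{proof}

\section*{Declaration on the use of AI}
The arguments and text of this paper were produced by an AI system. No step of the proofs relies on machine computation.

\end{document}
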